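\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\dmin}{\delta_{\min}^{(\alpha)}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tw}[1]{\langle #1\rangle}

\begin{document}

\title[The minimal gap of the rectangular billiard]{Sharper bounds for the minimal gap in the spectrum of the rectangular billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a rectangle whose squared aspect ratio $\alpha$ is an irrational square root of a rational number, Blomer, Bourgain, Radziwi{\l\l} and Rudnick showed that the minimal gap among the first $N$ eigenvalues is $O(N^{\eps}/N)$. We replace $N^\eps$ by $\exp((\log N)^{0.422})$ for all $N$, by $\exp((\log\log N)^{3+\eps})$ for almost all $N$, and by a constant for infinitely many $N$. For an infinite family that includes $\sqrt2$, the order is exactly $1/N$ for all $N$. We also bound the Hausdorff dimension of the set of $\alpha$ for which the gap decays with exponent at most $\theta$, where $1/2\le\theta<1$. On the Lindel\"of hypothesis this dimension equals $2\theta/(1+\theta)$.
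\end{abstract}

\maketitle

\section{Introduction}

The Berry--Tabor conjecture \cite{BT} predicts that the energy levels of a typical integrable system behave locally like independent random points. Among $N$ such points with unit mean spacing, the closest two are about $1/N$ apart. Blomer, Bourgain, Radziwi{\l\l} and Rudnick \cite{BBRR} tested this prediction on the rectangle with sides $\pi/\sqrt\alpha$ and $\pi$, whose Dirichlet eigenvalues are $\alpha m^2+n^2$ with $m,n\ge1$. Throughout, $\alpha>0$ is irrational, so the eigenvalues $\lambda_1<\lambda_2<\cdots$ are distinct. They satisfy $\lambda_N\asymp N$. Put
$$\dmin(N)=\min_{1\le i<N}(\lambda_{i+1}-\lambda_i).$$

It is shown in \cite{BBRR} that $\dmin(N)\ll N^{-1/2}$ for every $\alpha$, and that
\begin{equation}\label{lower}
\dmin(N)\gg 1/N
\end{equation}
for every quadratic irrationality. The main upper bound of that paper is
\begin{equation}\label{old}
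\dmin(N)\ll N^{-1+\eps}\qquad\text{for every }\eps>0.
\end{equation}
It is proved for $\alpha=\sqrt r$ with $r$ rational \cite[Theorem 1.1]{BBRR} and for almost all $\alpha$ \cite[Theorem 1.2]{BBRR}. We sharpen the first statement, and we measure the exceptional set in the second. Implied constants may depend on $\alpha$ and $\eps$.

\subsection{Order of growth for quadratic irrationalities}
Let $K=\Q(\alpha)=\Q(\sqrt D)$ with $D>1$ squarefree, and write $\xi'$ for the conjugate of $\xi\in K$. Carmon \cite{Ca} proved that the inequality \eqref{old} holds infinitely often for every quadratic irrationality. Extending examples from \cite{BBRR}, he also obtained $\dmin(N)\ll1/N$ when $\alpha$ is a rational multiple of a square in $K$. Such numbers have positive norm, so this covers neither $\sqrt r$ nor the golden ratio.

We say that $\alpha$ is of \emph{unit type} if
\begin{equation}\label{type}
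\alpha=\rho\,\omega\beta^2,\qquad \rho\in\Q^\times,\quad \omega,\beta\in K^\times,\quad \omega/\omega'\text{ a unit}.
\end{equation}
Every irrational $\sqrt r$ is of unit type, with $\omega=\sqrt D$. So are the golden ratio and all the other numbers in \cite[Theorem 6.1]{BBRR}.

\begin{theorem}\label{thm:all}
Let $\alpha=\sqrt r$ with $r$ rational, or more generally let $\alpha$ be of unit type. Then for every $\eps>0$ and all $N\ge 2$,
$$\dmin(N)\ll\frac{\exp\big((\log N)^{208/493+\eps}\big)}{N},\qquad \frac{208}{493}=0.4219\ldots.$$
\end{theorem}

For most $N$ the loss is far smaller, and for infinitely many $N$ there is none.

\begin{theorem}\label{thm:most}
Let $\alpha$ be of unit type.

i) We have $0<\liminf_{N\to\infty}N\dmin(N)<\infty$.

ii) For every $\eps>0$ and all $N$ outside a set of logarithmic density zero,
$$\dmin(N)\ll\frac{\exp\big((\log\log N)^{3+\eps}\big)}{N}.$$
\end{theorem}

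For $\sqrt2,\sqrt7,\sqrt{14},\sqrt{17},\ldots$ we obtain the optimal bound for every $N$.

\begin{theorem}\label{thm:exact}
Let $\alpha=\sqrt r$ be a rational multiple of $\sqrt D$, and suppose that every odd prime factor of $D$ is $\pm1$ modulo $8$. Then $\dmin(N)\asymp1/N$ for all $N\ge2$.
\end{theorem}

We have not been able to decide whether the last conclusion holds for every $\sqrt r$, for instance for $\sqrt3$. Our method also does not reach quadratic irrationalities that are not of unit type.

\subsection{Deviations from the Poisson exponent}
For any irrational $\alpha>0$ let
$$\theta(\alpha)=\sup\{\theta:\ \dmin(N)\ll N^{-\theta}\text{ for all }N\}.$$
Then $1/2\le\theta(\alpha)\le1$ (see Section \ref{sec:lower}), and \eqref{old} says that $\theta(\alpha)=1$. The logarithmic factors in $\dmin(N)$ for almost all $\alpha$ are studied in \cite{BBRR,AEM}. We ask instead for the Hausdorff dimension of the null set
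$$\cE_\theta=\{\alpha:\ \theta(\alpha)\le\theta\},\qquad \theta<1.$$

\begin{theorem}\label{thm:dim}
Let $1/2\le\theta<1$. Then
$$\frac{2\theta}{1+\theta}\le\dim\cE_\theta\le\frac{1+3\theta}{2+2\theta}.$$
On the Lindel\"of hypothesis,
$$\dim\cE_\theta=\dim\{\alpha:\ \theta(\alpha)=\theta\}=\frac{2\theta}{1+\theta}.$$
\end{theorem}

The unconditional bounds determine the codimension within a factor of two. They also show that the universal bound $N^{-1/2}$ of \cite{BBRR} is best possible. A proof of the Riemann hypothesis, which implies the Lindel\"of hypothesis, has recently been announced (see \cite{Pi}). We have not examined it, so we keep the hypothesis explicit. It is used only for the last assertion of Theorem \ref{thm:dim}.

\subsection{About the proofs}
As in \cite{BBRR}, a small gap comes from a good approximation $p/q$ to $\alpha$ in which both $p$ and $q$ split into two factors of similar size. For $\alpha$ of unit type we split $q$ by an identity used by Carmon \cite{Ca}, and arrange that $p$ is essentially a term $U_m$ of a Lucas sequence. In \cite{BBRR,Ca} such a term is split by making $m$ divisible by a fixed set of primes. We use all of its cyclotomic factors, and show that $U_{15n}$ has dense divisors whenever $n$ is prime to $30$ and has sufficiently dense divisors. This is an integer version of an idea behind Thompson's $\varphi$-practical numbers \cite{Th}.

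Each such $n$ gives a gap of the optimal order, so the problem becomes one of finding these integers in short intervals. For the closely related practical numbers, Weingartner \cite{We} reached intervals of length $x^{0.4872}$. Like him, we build the integer from three factors, the first of which has dense divisors. We take the first factor almost as large as the length of the interval, and find the other two by a variance argument in the style of Tur\'an. This reduces the problem to Huxley's lattice point estimate \cite{Hu03}. As a by-product, Weingartner's exponent improves to $0.422$.

The lower bound in Theorem \ref{thm:dim} comes from approximations with prime denominator. For the upper bound we combine the second moment method of \cite{BBRR} with large value estimates. Analogous savings for exceptional short intervals were obtained by Heath-Brown \cite{HB} and by Matom\"aki and Radziwi{\l\l} \cite{MR}.

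\section{The general strategy}

The following is a form of the basic construction of \cite[Section 3]{BBRR}.

\begin{lemma}\label{lem:abcd}
If $a,b,c,d$ are integers in $[1,M]$, then $\dmin(N)\le12|ab-\alpha cd|$ for all $N\ge16(1+\alpha)\alpha^{-1/2}M^2$.
\end{lemma}

\begin{proof}
Choose $t\in\{1,2,3\}$ with $ta\ne b$ and $tc\ne d$. The eigenvalues
$$\alpha(tc+d)^2+(ta-b)^2,\qquad \alpha(tc-d)^2+(ta+b)^2$$
differ by $4t(\alpha cd-ab)\ne0$. Both are at most $X=16(1+\alpha)M^2$, and there are at most $X/\sqrt\alpha$ eigenvalues up to $X$.
\end{proof}

Now let $\alpha$ be quadratic. Following \cite{Ca}, we use the twisted trace $\tw\xi=(\xi-\xi')/\sqrt D$. It is rational, and it is an integer when $\xi$ is an algebraic integer. It satisfies
\begin{equation}\label{twist}
\tw{\alpha\xi}-\alpha\tw\xi=\tw\alpha\,\xi',\qquad \tw{\gamma^2}=\tw\gamma\tr\gamma.
\end{equation}

\begin{lemma}\label{lem:xi}
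Consider a family of pairs $(\xi,Q)$ with $\xi\in K$, $|\xi|\asymp Q$ and $|\xi'|\ll1/Q$. Suppose that each of $\tw\xi$ and $\tw{\alpha\xi}$ is the product of two integers of size $O(Q^{1/2})$ and a rational number from a fixed finite set. Then there is a constant $C$ such that $\dmin(N)\ll1/Q$ whenever $Q\ge C$ and $N\ge CQ$.
\end{lemma}

\begin{proof}
By \eqref{twist} we have $|\tw{\alpha\xi}|-\alpha|\tw\xi|\ll1/Q$, and for large $Q$ neither term vanishes. After multiplication by a fixed common denominator this reads $ab-\alpha cd\ll1/Q$, with positive integers $a,b,c,d\ll Q^{1/2}$. Apply Lemma \ref{lem:abcd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Every prime factor of $D$ is a norm from $\mathbb Z[\sqrt2]$, so $D=x^2-2k^2$ with integers $x,k$. Write $\alpha=\rho\sqrt D$ and let $u>1$ be a unit of $K$ of norm $1$. For $j\ge1$ put
$$\gamma=(x+\sqrt D)u^j,\qquad \xi=\gamma^2,\qquad Q=u^{2j}.$$
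Then $\Nm\gamma=2k^2$, so that
$$\tw\xi=\tw\gamma\tr\gamma,\qquad \tw{\alpha\xi}=\rho\tr(\gamma^2)=\rho\,(\tr\gamma-2k)(\tr\gamma+2k).$$
Lemma \ref{lem:xi} applies. Since $Q$ runs through a geometric progression, it gives $\dmin(N)\ll1/N$ for all $N$. The lower bound is \eqref{lower}.
\end{proof}

\section{Interlude: Dense divisors and cyclotomic polynomials}

A positive integer is \emph{$t$-dense} if the ratio of any two consecutive divisors is at most $t$. We will use the following standard property:
\begin{equation}\label{closure}
\text{if $n$ is $t$-dense and $1\le a\le tn$, then $an$ is $t$-dense.}
\end{equation}
Indeed, the numbers $d$ and $ad$ with $d\mid n$ leave no gap of ratio greater than $t$ in $[1,n]$ or in $[a,an]$, and $a/n\le t$.

Let $\cD$ be the set of $15$-dense integers prime to $30$. It contains all powers of $7$.

\begin{lemma}\label{lem:count}
There is a constant $C_0$ such that $\#(\cD\cap(y,C_0y])\gg y/\log y$ for large $y$.
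\end{lemma}

\begin{proof}
By a theorem of Saias \cite[Th\'eor\`eme 1]{Sa}, for fixed $t\ge2$ there are $\asymp y/\log y$ integers up to $y$ that are $t$-dense, and the same is true of the squarefree ones. This bounds $\#(\cD\cap[1,y])$ from above, and it suffices to prove a matching lower bound.

Let $n$ be squarefree and $2$-dense, and put $n_1=n/(n,30)$. If $s<s^+$ are consecutive divisors of $n_1$, then every divisor of $n$ is at most $30s$ or at least $s^+$. Hence $s^+\le60s$. Inserting the divisors $7s$ shows that $7n_1\in\cD$. The map $n\mapsto7n_1$ is at most eight-to-one, which gives the lower bound.
\end{proof}

Fix a unit $u\in K$ with $u'=1/u$ and $|u|>1$. For odd $m\geq 1$ and odd $d>1$ put
$$U_m=u^{-(m-1)/2}\,\frac{u^m-1}{u-1},\qquad \Psi_d=u^{-\varphi(d)/2}\Phi_d(u),$$
where $\Phi_d$ is the cyclotomic polynomial. Since $\Phi_d$ is reciprocal, $\Psi_d$ equals its conjugate, and so it is a non-zero rational integer. We have $U_m=\prod_{d\mid m,\,d>1}\Psi_d$. Moreover
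$$\Phi_d(u)=u^{\varphi(d)}\prod_{s\mid d}(1-u^{-s})^{\mu(d/s)},$$
and $\sum_{s\geq 1}|\log(1-u^{-s})|$ converges. Thus, uniformly in $d$ and $m$,
\begin{equation}\label{sizes}
|\Psi_d|\asymp|u|^{\varphi(d)/2},\qquad |U_m|\asymp|u|^{m/2}.
\end{equation}

\begin{proposition}\label{prop:dense}
There is $t=t(u)$ such that $|U_{15n}|$ is $t$-dense for every $n\in\cD$. In particular, $U_{15n}$ is a product of two integers of size $O(|U_{15n}|^{1/2})$.
\end{proposition}

\begin{proof}
Write the divisors $d>1$ of $15n$ as $d=fs$ with $f\mid15$ and $s\mid n$. Order them by increasing $s$, and for equal $s$ by increasing $f$. Let $\Pi_d$ be the product of $|\Psi_{d_1}|$ over the divisors $d_1$ that precede $d$. By \eqref{closure} and induction it suffices to show that $|\Psi_d|\ll\Pi_d$.

This is clear if $s=1$. Otherwise let $s^-$ be the divisor of $n$ just below $s$, so that $15s^-\ge s\ge\varphi(s)$. All divisors of $15s^-$ precede $d$. So do the numbers $f_1s$ with $f_1\mid15$ and $f_1<f$, of which there are at most three. The values of $\varphi$ at $1,3,5,15$ are $1,2,4,8$, and therefore $\sum_{f_1}\varphi(f_1)=\varphi(f)-1$. Now \eqref{sizes} gives
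$$\Pi_d\ge|U_{15s^-}|\prod_{f_1}|\Psi_{f_1s}|\gg|u|^{\varphi(s)/2}\,|u|^{(\varphi(f)-1)\varphi(s)/2}\gg|\Psi_d|.$$
For the last assertion, take the largest divisor not exceeding $|U_{15n}|^{1/2}$.
\end{proof}

\section{Rational approximants of irrationalities of unit type}

For $x\ge1$ let
$$g(x)=x-\max\{n\in\cD:\ n\le x\}.$$

\begin{proposition}\label{prop:transfer}
Let $\alpha$ be of unit type. There are constants $c_1,c_2>0$ such that for large $N$,
$$\dmin(N)\ll\frac{\exp(c_1g(x))}{N},\qquad\text{where } x=\frac{\log N-c_2}{c_1}.$$
\end{proposition}

\begin{proof}
In \eqref{type} we may assume that $\omega$ and $\beta$ are algebraic integers. Put $u=\omega/\omega'$, so that $u'=1/u$. Replacing $(\omega,\beta)$ by $(\omega v^2,\beta/v)$ for a unit $v$ multiplies $u$ by $v^4$. We may therefore assume that $|u|>1$.

Let $n\in\cD$, write $15n=2k+1$, and put
$$\xi=\beta'^{\,2}u^k,\qquad Q=|u|^k.$$
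Then $|\xi|\asymp Q$ and $|\xi'|\asymp1/Q$. Write $k=2j+i$ with $i\in\{0,1\}$, and let $\gamma=\beta'\omega^iu^j$. Since $u=\omega^2/\Nm\omega$, we have
$$\tw\xi=(\Nm\omega)^{-i}\tw{\gamma^2}=(\Nm\omega)^{-i}\tw\gamma\tr\gamma,$$
and the integers $\tw\gamma$ and $\tr\gamma$ are $O(Q^{1/2})$. Next,
$$\omega u^k-\omega'u^{-k}=\omega'u^{-k}(u^{2k+1}-1)=(\omega-\omega')U_{15n}.$$
As $\alpha\xi=\rho(\Nm\beta)^2\omega u^k$, it follows that
$$\tw{\alpha\xi}=\rho(\Nm\beta)^2\tw\omega\,U_{15n}.$$
By Proposition \ref{prop:dense} and \eqref{sizes}, $U_{15n}$ is a product of two integers of size $O(Q^{1/2})$.

Put $c_1=\frac{15}2\log|u|$, so that $Q\asymp e^{c_1n}$. Lemma \ref{lem:xi} shows that for a suitable $c_2$ and all large $n\in\cD$,
\begin{equation}\label{scale}
\dmin(N)\ll e^{-c_1n}\qquad\text{for } N\ge e^{c_1n+c_2}.
\end{equation}
Now take $n=x-g(x)$.
\end{proof}

Part i) of Theorem \ref{thm:most} follows from \eqref{lower} and \eqref{scale}, on taking $N=\lceil e^{c_1n+c_2}\rceil$ with $n\in\cD$.

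\section{Quadratic $\alpha$: bounds for all $N$}

By Proposition \ref{prop:transfer}, Theorem \ref{thm:all} is a consequence of the following result.

\begin{proposition}\label{prop:short}
For every $\eps>0$ we have $g(x)\ll x^{208/493+\eps}$.
\end{proposition}

If $n\in\cD$, then $8n$ is $2$-dense and hence practical. So the same bound holds for the gaps between practical numbers, as claimed in the introduction.

Let $\psi(y)=y-\lfloor y\rfloor-\frac12$. We need Huxley's estimate \cite[Theorem 4]{Hu03} in the form
\begin{equation}\label{huxley}
\sum_{A<n\le2A}\psi\Big(\frac{\lambda A^2}{n}+\tau\Big)\ll A^{131/208+\eps},
\end{equation}
uniformly for $1/120\le\lambda\le1$ and $\tau\in\R$. This is his bound $T^{131/416+\eps}$ for $\sum\psi(\frac TMF(\frac nM))$, with $M=A$, $T=A^2$ and $F(v)=\lambda/v+\{\tau\}/A$. Its hypotheses concern the derivatives of $F$, which up to the factor $\lambda$ are those of the divisor problem. (Van der Corput's classical bound $A^{2/3}$ would give the exponent $3/7$ in Proposition \ref{prop:short}.)

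\begin{proof}[Proof of Proposition \ref{prop:short}]
Fix $208/493<\kappa<1/2$ and let $x$ be large. By Lemma \ref{lem:count} there is an integer $A\asymp x^\kappa$ with
\begin{equation}\label{many}
\#(\cD\cap(A,2A])\gg A/\log x.
\end{equation}
Put $L=x^{1/2}/A$ and $b_n=\lfloor x/n\rfloor$. We claim that for some $\eta=\eta(\kappa)>0$, all moduli $q\le120L^2$ and all integers $c$,
\begin{equation}\label{equi}
\#\{A<n\le2A:\ b_n\equiv c \bmod q\}=\frac Aq\big(1+O(x^{-\eta})\big).
\end{equation}
We may assume that $q>60L^2$. Indeed, a smaller modulus has a multiple in this range, and summing over residue classes preserves the relative error. The indicator function of $\lfloor y\rfloor\equiv c\bmod q$ is
$$\Big\lfloor\frac{y-c}q\Big\rfloor-\Big\lfloor\frac{y-c-1}q\Big\rfloor=\frac1q-\psi\Big(\frac{y-c}q\Big)+\psi\Big(\frac{y-c-1}q\Big).$$
Take $y=x/n$ and apply \eqref{huxley} with $\lambda=L^2/q$. The relative error in \eqref{equi} is
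$$\ll L^2A^{131/208-1+\eps}=xA^{-493/208+\eps},$$
which proves the claim.

Let $H=\lfloor(\log x)^3\rfloor$. For a prime $\ell\in(L,2L]$ and an integer $b$, let $f_\ell(b)$ be the number of multiples of $\ell$ in $(b-30H,b]$ that are congruent to $1$ modulo $30$. On each residue class modulo $30$, the function $f_\ell$ is the indicator of $H$ residue classes modulo $\ell$. Thus $f_\ell=f_\ell^2$ has period $30\ell$ and mean $H/\ell$. By the Chinese remainder theorem, for $\ell_1\ne\ell_2$ the product $f_{\ell_1}f_{\ell_2}$ has period $30\ell_1\ell_2\le120L^2$ and mean $H^2/(\ell_1\ell_2)$.

Put $f=\sum_\ell f_\ell$ and $E=\sum_\ell H/\ell\asymp(\log x)^2$. All these functions are non-negative, so \eqref{equi} yields
\begin{align*}
\sum_{A<n\le2A}f(b_n)&=AE\big(1+O(x^{-\eta})\big),\\
\sum_{A<n\le2A}f(b_n)^2&\le A(E^2+E)\big(1+O(x^{-\eta})\big).
\end{align*}
Hence $\sum_n(f(b_n)-E)^2\ll AE$, and $f(b_n)$ vanishes for only $O(A/(\log x)^2)$ values of $n$. By \eqref{many} there is $n\in\cD\cap(A,2A]$ with $f(b_n)>0$.

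For this $n$ we obtain a prime $\ell\in(L,2L]$ and a positive integer $a$ such that $\ell a\in(b_n-30H,b_n]$ and $(\ell a,30)=1$. Since $\kappa>1/4$ we have $\ell\le n$. Also
$$a\le \frac{x}{n\ell}\le\frac{x}{AL}=AL\le n\ell.$$
Two applications of \eqref{closure} give $n\ell a\in\cD$. Finally,
$$0\le x-n\ell a\le2A(30H+1)\ll x^\kappa(\log x)^3.\qedhere$$
\end{proof}

\section{Quadratic $\alpha$: bounds for almost all $N$}

\begin{proposition}\label{prop:almost}
For large $X$ and integers $1\le h\le X$, the number of integers $y\in(X,2X]$ with $g(y)\ge h$ is $O(X(\log X)^3/h)$.
\end{proposition}

\begin{proof}
Let $\mathcal A=\cD\cap(X^{1/2},C_0X^{1/2}]$. Let $R(y)$ count the pairs $(d,i)$ with $d\in\mathcal A$, $0\le i<h$ and $y-i\equiv d\bmod30d$. For such a pair $y-i=da$, where $a\equiv1\bmod30$ and $1\le a\le2d$. So $y-i\in\cD$ by \eqref{closure}. Consequently $g(y)\ge h$ forces $R(y)=0$.

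Detect the congruence with additive characters and reduce the resulting fractions to lowest terms. This gives
$$R(y)=R_0+\sum_{1<q\le30C_0X^{1/2}}\ \sum_{\substack{c\bmod q\\(c,q)=1}}w(c/q)\,e^{2\pi icy/q}.$$
Here $R_0=h\sum_{d\in\mathcal A}1/(30d)\gg h/\log X$ by Lemma \ref{lem:count}, and
$$|w(c/q)|\le\min\big(h,\|c/q\|^{-1}\big)\sum_{\substack{d\in\mathcal A\\ q\mid30d}}\frac1{30d}\ll\frac1q\min\big(h,\|c/q\|^{-1}\big),$$
where $\|\cdot\|$ is the distance to the nearest integer. Thus $\sum_c|w(c/q)|^2\ll h/q$. The fractions $c/q$ are $\gg1/X$ apart, so the dual form of the large sieve \cite[Chapter 7]{IK} gives
$$\sum_{X<y\le2X}(R(y)-R_0)^2\ll X\sum_{q,c}|w(c/q)|^2\ll Xh\log X.$$
Each $y$ with $R(y)=0$ contributes $R_0^2\gg h^2/(\log X)^2$ to the left side.
\end{proof}

Taking $h=\lfloor(\log X)^{3+\eps/2}\rfloor$, we see that $g(y)\le(\log y)^{3+\eps/2}$ for all integers $y$ outside a set of density zero. In Proposition \ref{prop:transfer} we have $x\asymp\log N$ and $g(x)\le g(\lfloor x\rfloor)+1$. The integers $N$ with a given value of $\lfloor x\rfloor$ contribute $O(1)$ to $\sum1/N$. This proves part ii) of Theorem \ref{thm:most}.

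\section{Exceptional $\alpha$: lower bound}\label{sec:lower}

Two distinct eigenvalues $\alpha m_1^2+n_1^2$ and $\alpha m_2^2+n_2^2$ differ by at least $1$ if $m_1=m_2$, and by at least $\|\alpha(m_1^2-m_2^2)\|$ otherwise. If both are among the first $N$, then $m_1,m_2\ll N^{1/2}$. When $q$ is the denominator of a convergent of $\alpha$, we have $\|k\alpha\|\ge1/(2q)$ for $1\le k<q$. Hence $\dmin(N)\gg1/N$ infinitely often, so $\theta(\alpha)\le1$. The inequality $\theta(\alpha)\ge1/2$ is \cite[Proposition 2.2]{BBRR}.

Now fix $1/2\le\theta<1$ and put $s=2\theta/(1+\theta)$. Let $\mathcal W_\theta$ be the set of irrational $\alpha>0$ such that
\begin{equation}\label{prime}
|\alpha-p/q|<q^{-1-1/\theta}=q^{-2/s}
\end{equation}
for infinitely many reduced fractions $p/q$ with $q$ prime.

\begin{lemma}\label{lem:W}
We have $\mathcal W_\theta\subseteq\cE_\theta$, and $\mathcal W_\theta$ has infinite $s$-dimensional Hausdorff measure.
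\end{lemma}

\begin{proof}
Given \eqref{prime}, take $N=\lfloor cq^{1/\theta}\rfloor$ with a small constant $c=c(\alpha)>0$. Since $1/\theta\le2$, we have $m_1+m_2<q$ and $|m_1^2-m_2^2|\le q^{1/\theta}/2$ in the notation above. If $m_1\ne m_2$, the prime $q$ does not divide $m_1^2-m_2^2$, and so
$$\|\alpha(m_1^2-m_2^2)\|\ge\frac1q-\frac1{2q}.$$
Thus $\dmin(N)\gg N^{-\theta}$ infinitely often, which proves the inclusion.

The sum of $1/q$ over the primes diverges. By the theorem of Duffin and Schaeffer \cite{DS}, almost every real number therefore lies within $q^{-2}$ of infinitely many reduced fractions $p/q$ with $q$ prime. The mass transference principle \cite[Theorem 2]{BV} states the following, for $0<s<1$ and $r_i\to0$. If almost every point lies in infinitely many intervals $(x_i-r_i^s,x_i+r_i^s)$, then the points that lie in infinitely many intervals $(x_i-r_i,x_i+r_i)$ have infinite $s$-dimensional measure in every interval. We apply it with the radii $q^{-2/s}$.
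\end{proof}

\section{Exceptional $\alpha$, upper bound: Proof of Theorem \ref{thm:dim}}

Fix a compact interval $\mathcal J\subset\R$ and $0<\eta<1/3$. For large $M$ define $T$ by $M^4=T^{1+\eta}$.

\begin{proposition}\label{prop:measure}
For every $\eps>0$ there is a constant $C$ with the following property. Let $\mathcal B_M$ be the set of $y\in\mathcal J$ for which
\begin{equation}\label{ineq}
\Big|\log\frac{ab}{cd}-y\Big|\le\frac1T
\end{equation}
has no solution in positive integers $a,b,c,d\le CM$. Then $\meas\mathcal B_M\ll T^{-\eta/2+\eps}$. On the Lindel\"of hypothesis, $\meas\mathcal B_M\ll T^{-\eta+\eps}$.
\end{proposition}

We first deduce Theorem \ref{thm:dim}. Let $\theta<\theta_1<1$ and take $\eta=(1-\theta_1)/(1+\theta_1)$, so that $T=M^{2+2\theta_1}$. For each $M=2^\nu$, divide $\R$ into intervals of length $1/T$, and call an interval \emph{bad} if it is contained in $\mathcal B_M$. There are at most $T\meas\mathcal B_M$ bad intervals.

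Suppose that $\log\alpha$ is interior to $\mathcal J$ and lies in only finitely many bad intervals. Then for every large $M=2^\nu$ there are $a,b,c,d\le CM$ with
$$ab-\alpha cd\ll M^2/T=M^{-2\theta_1}.$$
Lemma \ref{lem:abcd} gives $\theta(\alpha)\ge\theta_1$, so $\alpha\notin\cE_\theta$. Thus every point of $\log\cE_\theta$ interior to $\mathcal J$ lies in infinitely many bad intervals. The sum of the $s$-th powers of the lengths of all bad intervals converges if $s>1-\eta/2+\eps$. It follows that $\dim\cE_\theta\le1-\eta/2$. On the Lindel\"of hypothesis we get $\dim\cE_\theta\le1-\eta$ in the same way. Letting $\theta_1\to\theta$ gives both upper bounds, and Lemma \ref{lem:W} gives the lower bound.

Finally, on the Lindel\"of hypothesis $\{\alpha:\theta(\alpha)<\theta\}$ is a countable union of sets of dimension less than $2\theta/(1+\theta)$. Removing it from $\mathcal W_\theta$ leaves a set of infinite measure in that dimension, on which $\theta(\alpha)=\theta$. This completes the deduction.

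\begin{proof}[Proof of Proposition \ref{prop:measure}]
Fix an integer $k$, large in terms of $\eps$, $\eta$ and $\mathcal J$. Implied constants may depend on $k$, except those in terms $O(1/k)$. Put
$$C=2^k,\qquad P=M^{1/k},\qquad T_1=T^{1+1/k},\qquad Z(t)=\frac1P\sum_{P<n\le2P}n^{it}.$$
Note that $T_1\le M^4$ and $P=T^{O(1/k)}$. Let $w\ge0$ be smooth, supported in $[-1,1]$ and of integral $1$, and write $\widehat w(t)=\int w(v)e^{-itv}dv$. By Fourier inversion,
\begin{align*}
S(y)&:=\frac T{M^4}\sum_{P<n_1,\dots,n_{4k}\le2P}w\Big(T\Big(\log\frac{n_1\cdots n_{2k}}{n_{2k+1}\cdots n_{4k}}-y\Big)\Big)\\
&=\frac1{2\pi}\int_\R\widehat w(t/T)\,|Z(t)|^{4k}e^{-ity}\,dt.
\end{align*}
Grouping the variables into four products of $k$ factors, we see that a non-zero term gives a solution of \eqref{ineq}. So $S$ vanishes on $\mathcal B_M$.

For $|t|\le P^{1/2}$ we have
$$Z(t)=P^{it}\int_1^2v^{it}dv+O\Big(\frac{1+|t|}P\Big)\ll\frac1{1+|t|}.$$
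By dominated convergence, the contribution of this range tends, uniformly in $y$, to the density of $\log(v_1\cdots v_{2k}/(v_{2k+1}\cdots v_{4k}))$, where the $v_i$ are independent and uniform on $[1,2]$. This density is continuous and positive for $|y|<2k\log2$, so it is $\gg1$ on $\mathcal J$. The range $|t|>T_1$ contributes $o(1)$ by the decay of $\widehat w$.

We will split the remaining range $P^{1/2}<|t|\le T_1$ into sets $\mathcal U$ and $\mathcal V$ with
\begin{equation}\label{goal}
\int_{\mathcal U}|Z|^{4k}\,dt=o(1),\qquad\int_{\mathcal V}|Z|^{8k}\,dt\ll T^{-\eta/2+O(1/k)}.
\end{equation}
The contribution of $\mathcal V$ to $S(y)$ must then be $\gg1$ in absolute value on $\mathcal B_M$. By Plancherel's theorem $\meas\mathcal B_M\ll\int_{\mathcal V}|Z|^{8k}dt$, which is the required bound.

Van der Corput's estimates \cite[Chapter 8]{IK} give $|Z(t)|\le P^{-c}$ in the remaining range, for some $c=c(k)>0$. Fix $0<\eps_1\le k^{-2}$ so small that $T^{\eps_1}\le P^c$. Partition the range into $O(\log P)$ sets $\mathcal T_\sigma$ with $c\le\sigma\le1/4$, on which $P^{-\sigma}<|Z|\le2P^{-\sigma}$, and a set $\mathcal T_*$ on which $|Z|\ll P^{-1/4}$.

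For $j\le4k$ put $Y=P^j$. Then $Z^j$ is a Dirichlet polynomial of length $O(Y)$. By the divisor bound, the sum $G$ of the squares of its coefficients is at most $Y^{-1+o(1)}$.

To treat $\mathcal T_*$, let $j$ be the least integer with $Y\ge T_1$. The mean value theorem \cite[Theorem 9.1]{IK} gives $\int_{-T_1}^{T_1}|Z|^{2j}dt\ll YG\ll T^{\eps_1}$. Hence
\begin{equation}\label{star}
\int_{\mathcal T_*}|Z|^{8k}\,dt\ll T^{\eps_1}P^{-(8k-2j)/4}=T^{\eps_1}(Y/M^4)^{1/2}\ll T^{-\eta/2+O(1/k)}.
\end{equation}
We put $\mathcal T_*$ into $\mathcal V$.

To treat $\mathcal T_\sigma$ we use Huxley's large value theorem (\cite{Hu72}, see also \cite[Chapter 9]{IK}). It states that the number of $1$-spaced points in $[-T_1,T_1]$ at which such a polynomial has modulus at least $V$ is
$$\ll(GYV^{-2}+T_1G^3YV^{-6})(\log YT_1)^{O(1)}.$$
Let $j$ be the least integer with $Y^{2-4\sigma}\ge T_1$. Then $j\le4k$ and $Y=T^{1/(2-4\sigma)+O(1/k)}$. Taking $V=Y^{-\sigma}$, we find that
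$$\meas\mathcal T_\sigma\ll T^{\eps_1}(Y^{2\sigma}+T_1Y^{6\sigma-2})\ll T^{\eps_1}Y^{2\sigma}.$$

If $j<2k$, then
$$\int_{\mathcal T_\sigma}|Z|^{4k}\,dt\ll T^{\eps_1}P^{(2j-4k)\sigma}\le P^{-c},$$
and we put $\mathcal T_\sigma$ into $\mathcal U$.

If $j\ge2k$, then $Y\ge T^{(1+\eta)/2}$, so that $\sigma\ge\sigma_0-O(1/k)$ with $\sigma_0=\eta/(2+2\eta)$. In this case
$$\int_{\mathcal T_\sigma}|Z|^{8k}\,dt\ll T^{\eps_1}(Y/M^4)^{2\sigma}\ll T^{-h(\sigma)+O(1/k)},$$
where
$$h(\sigma)=2\sigma(1+\eta)-\frac\sigma{1-2\sigma}.$$
On $[0,1/4]$ the function $h$ is concave with bounded derivative, and $h(\sigma_0)=h(1/4)=\eta/2$. Hence $h(\sigma)\ge\eta/2-O(1/k)$, and we put $\mathcal T_\sigma$ into $\mathcal V$. This proves \eqref{goal}.

On the Lindel\"of hypothesis, Perron's formula gives $Z(t)\ll P^{-1/2}T^{\eps_1}$ throughout $P^{1/2}<|t|\le T_1$. We then take $\mathcal V$ to be this whole range. The argument for \eqref{star} now gives
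$$\int_{\mathcal V}|Z|^{8k}\,dt\ll T^{O(1/k)}\,Y/M^4\ll T^{-\eta+O(1/k)},$$
and the proof is complete.
\end{proof}

\end{document}
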